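# Sharp conditions and rates for the universality of empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum of a possibly non-convex empirical risk over an arbitrary set of matrices $\Theta\in\mathbb R^{p\times k}$, where the data enter through $\Theta^{\mathsf T}x_i$, $i\le n$, and $p=O(n)$. Montanari and Saeed showed that subgaussian features can be replaced by Gaussian ones if their projections are asymptotically normal on the symmetric convex hull of the feasible directions. We sharpen this theorem in two ways.

First, we remove both the convex hull and subgaussianity. If $k\ge2$ and the columns of $\Theta$ range over a common set, then under bounded second moments the minimum is universal for all losses and regularizers *if and only if* $\Theta^{\mathsf T}x$ is asymptotically normal, uniformly over feasible $\Theta$. For $k=1$ this criterion fails, but normality of pairs of projections suffices.

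Second, we find the optimal rate in the original theorem. If the one-dimensional projections are $\delta$-close to normal, with $\delta\ge1/n$, the worst-case error over Lipschitz losses is of exact order $(\log(1/\delta))^{-1/2}$.

## 1 Introduction and main results

### 1.1 Problem statement

Fix $k\ge1$. Let $x_1,\dots,x_n$ be copies of a random vector $x\in\mathbb R^p$, let $g_1,\dots,g_n$ be copies of $g\sim\mathcal N(\mu,\Sigma)$, and let $\varepsilon_1,\dots,\varepsilon_n$ be real noise variables, all independent. For a nonempty set $\mathcal T\subseteq\mathbb R^{p\times k}$, put
$$
R^\star(X)=\inf_{\Theta\in\mathcal T}\Big\{\frac1n\sum_{i=1}^n\ell(\Theta^{\mathsf T}x_i,\varepsilon_i)+r(\Theta)\Big\},
$$
and define $R^\star(G)$ in the same way from the $g_i$. Supervised learning is included by freezing some columns of $\Theta$ at the parameters that generate the labels. The data distributions, $\mathcal T$ and $r$ may depend on $n$. We call the problem *universal* if $\mathbb E|R^\star(X)-R^\star(G)|\to0$.

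Let $\mathcal C\subseteq\mathbb R^p$ be the set of all columns of elements of $\mathcal T$. Let $d(Y,Y')$ be the supremum of $|\mathbb Ef(Y)-\mathbb Ef(Y')|$ over 1-Lipschitz $f$ with $|f|\le1$. We use three measures of non-Gaussianity:
$$
\begin{aligned}
\delta_{\rm pt}&=\sup_{\Theta\in\mathcal T}d(\Theta^{\mathsf T}x,\Theta^{\mathsf T}g),\\
\delta_{\rm pair}&=\sup_{\theta,\theta'\in\mathcal C}d\big((\theta^{\mathsf T}x,\theta'^{\mathsf T}x),(\theta^{\mathsf T}g,\theta'^{\mathsf T}g)\big),\\
\delta_{\rm conv}&=\sup_{\theta\in{\rm conv}(\mathcal C\cup-\mathcal C)}d(\theta^{\mathsf T}x,\theta^{\mathsf T}g).
\end{aligned}
$$

Theorem 1 of Montanari and Saeed [MS] proves universality for $p\asymp n$, features that are subgaussian along $\mathcal C$, locally Lipschitz regularizers, and losses that are Lipschitz or of polynomial growth. Its main hypothesis is that $\mathcal C$ lies in a symmetric convex "domain of Gaussianity", that is, $\delta_{\rm conv}\to0$. No rate is given.

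By the Cramér–Wold device, this hypothesis amounts to joint normality of *every* fixed number of feasible projections. The obvious necessary condition is only $\delta_{\rm pt}\to0$. Two examples show the gap between them.

**Example 1 (normality of single projections is not enough).** Let $k=1$, $p=100n$, $r=0$ and $g\sim\mathcal N(0,I_p)$, and let $x$ be uniform on $\{\pm\sqrt p\,e_j\}_{j\le p}$. Let $\mathcal C$ consist of the permutations of $(q_1,\dots,q_p)/\sqrt p$, where $q_j$ is the $j/(p+1)$ quantile of $\mathcal N(0,1)$. Then $\delta_{\rm pt}\to0$. Yet for $\ell(v)=\min\{1,(6-|v|)_+\}$ we have $\mathbb ER^\star(X)\ge0.99$ for large $n$, while $\mathbb ER^\star(G)\le1/8+o(1)$. See Appendix A.

**Example 2 (normal pairs without a domain of Gaussianity).** Let $g\sim\mathcal N(0,I_p)$, and let $x$ have the law of $g$ conditioned on the product of its first three coordinates being positive. Take
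$$\mathcal C=\{(e_j,\theta')\in\mathbb R^3\times\mathbb R^{p-3}:j\le3,\ |\theta'|\le1\}.$$
Then $\delta_{\rm pair}=0$. The average of the first three coordinates has a nonzero third moment, so $\delta_{\rm conv}\not\to0$.

### 1.2 Main results

The constant $K$ below does not depend on $n$.

**Assumption 1 (Regime).** $p\le Kn$.

**Assumption 2 (Second moments).** $\mathbb E(\theta^{\mathsf T}x)^2+\mathbb E(\theta^{\mathsf T}g)^2\le K$ for all $\theta\in\mathcal C$.

**Assumption 3 (Regularizer).** The function $r:\mathcal T\to\mathbb R\cup\{+\infty\}$ is bounded below and not identically infinite.

**Assumption 4 (Loss).** The function $\ell:\mathbb R^k\times\mathbb R\to[0,\infty)$ is continuous and does not depend on $n$. The laws of the $\varepsilon_i$ are uniformly tight. The variables $\ell(\Theta^{\mathsf T}x,\varepsilon_i)$ and $\ell(\Theta^{\mathsf T}g,\varepsilon_i)$ are uniformly integrable over $n$, $i$ and $\Theta\in\mathcal T$.

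**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(a) If $\delta_{\rm pt}\to0$ and $\delta_{\rm pair}\to0$, then every problem satisfying Assumptions 3 and 4 is universal.*

*(b) If every such problem is universal, then $\delta_{\rm pt}\to0$.*

*In particular, if $\mathcal T=\mathcal C^k$ with $k\ge2$, then all such problems are universal if and only if $\delta_{\rm pt}\to0$.*

By Lemma 2 below, part (a) contains [MS, Theorem 1]. It also covers Example 2 for $k\le2$. The last assertion says that universality of the minimum empirical risk is equivalent to universality of the population risk at deterministic parameters, even though the two risks need not be close. Example 1 shows that $k\ge2$ is needed.

**Theorem 2.** *(a) Let Assumptions 1 and 3 hold. Suppose that $\|\theta^{\mathsf T}x\|_{\psi_2},\|\theta^{\mathsf T}g\|_{\psi_2}\le K$ for $\theta\in\mathcal C$, and that $\ell$ is measurable with $\ell(\cdot,\varepsilon)$ 1-Lipschitz for every $\varepsilon$. If $\delta_{\rm conv}\le\delta$ and $\delta\in[1/n,1/2]$, then*
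$$
\mathbb E|R^\star(X)-R^\star(G)|\le\frac{C(k,K)}{\sqrt{\log(1/\delta)}}.
$$

*(b) There are absolute constants $c,\delta_0,K>0$ with the following property. For every $n$ and $\delta\in[1/n,\delta_0]$, some instance of (a) with $k=1$, $p=n$, $r=0$, $\ell\ge0$ and a compact symmetric convex $\mathcal C$ satisfies*
$$
\mathbb ER^\star(X)-\mathbb ER^\star(G)\ge\frac{c}{\sqrt{\log(1/\delta)}}.
$$

Thus a polynomial rate in the one-dimensional central limit theorem gives universality at rate $(\log n)^{-1/2}$, and in general no faster.

**Remark 1.** Assumption 1 cannot be weakened. For every sequence with $p/n\to\infty$, universality fails for some subgaussian features with $\delta_{\rm conv}\to0$ and a fixed bounded Lipschitz loss. See Appendix A.

**Remark 2.** The loss in Theorem 2(b) depends on $\delta$, so optimality refers to the class of all 1-Lipschitz losses. We prove no rate under the weaker hypotheses of Theorem 1. For $k=1$, the condition $\delta_{\rm pair}\to0$ is sufficient but not necessary, as a set $\mathcal C$ with two elements shows.

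### 1.3 Proof technique

Both proofs replace the samples one at a time in a smoothed version of the minimum.

For Theorem 1, the effect of one sample depends on the joint law of its projections on arbitrarily many Gibbs replicas. We split the law of the replicas into *stable* pieces, whose means barely move when a little information is revealed. A short run of stochastic localization shows that any polynomial identity between moments that holds for all stable measures can be differentiated. Pair normality forces the conditional covariances to be deterministic, and differentiating this identity removes all higher cumulants.

For Theorem 2, we build a hierarchical soft maximum from small Gaussian external fields. The effect of one sample then obeys a recursion, each step of which involves only $3k$ projections. This limits the amplification of the error $\delta$ to what is unavoidable.

### 1.4 Organization and notations

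Section 2 discusses earlier work. Section 3 proves Theorems 1 and 2(a). Appendix A contains the lower bounds.

We write $|\cdot|$ for Euclidean and Frobenius norms, $\pi f=\int f\,d\pi$, and ${\rm Ent}$ for Shannon entropy. We set $g=\mu+\Sigma^{1/2}\xi$ with $\xi$ standard normal. Constants $C$ never depend on $n$. Points where $r=\infty$ are always discarded from $\mathcal T$.

## 2 Related literature

Universality for features with independent entries goes back to Korada and Montanari [KM]; see also Han and Shen [HS]. Hu and Lu [HL] treated strongly convex problems with random features. The closest work is [MS]. From it we take the reduction to a free energy, the polynomial approximation that produces replicas, and the idea of truncating the loss by leaving one sample out. That approach was extended to mixtures in [D+] and to dependent samples in [MHA].

Later results that avoid a domain of Gaussianity use additional structure. Wen et al. [W+] prove a conditional Gaussian equivalence for random features in the quadratic scaling. Koehler and Sohn [KS] treat the squared loss. Yaakoubi et al. [Y+] and Zhang et al. [Z+] study convex problems under concentration hypotheses. In particular, [Z+] proves conditional normality of prediction scores under a Poincaré inequality, a conclusion of the same type as our Proposition 1. We know of no earlier necessary and sufficient condition, or optimal rate, at the generality of [MS].

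Several tools come from elsewhere. The localization process and its entropy estimate are due to Eldan [E13, E20]. Stable decompositions are in the spirit of Austin [A] and of entropic stability [CE]. The bound on selection bias by mutual information is from [RZ, XR]. The recursion defining our soft maximum is that of Ruelle cascades and the Parisi functional [R, G], and adding a cascade external field to a model follows Mourrat [M].

## 3 Proofs

### 3.1 Two elementary lemmas

For matrices with columns in the span of $\mathcal C$, define the seminorm $\|\Theta\|_{L^2}=(\mathbb E|\Theta^{\mathsf T}x|^2+\mathbb E|\Theta^{\mathsf T}g|^2)^{1/2}$.

**Lemma 1.** *Under Assumptions 1 and 2, for $z\in\{x,g\}$,*
$$
\mathbb E\sup_{\|\Theta\|_{L^2}\le1}\frac1n\sum_{i}|\Theta^{\mathsf T}z_i|\le C.
$$
*Partition $\mathcal T$ into finitely many cells of diameter at most $\rho$, and keep in each cell one point where $r$ is within $\rho$ of its infimum on the cell. This changes $R^\star(X)$ and $R^\star(G)$ by at most $C\rho(1+\sup_\varepsilon{\rm Lip}\,\ell(\cdot,\varepsilon))$ in $L^1$.*

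*Proof.* It suffices to treat one column. Choosing an orthonormal basis in $L^2$, write $\theta^{\mathsf T}z=\langle\theta',z'\rangle$, where $|\theta'|\le1$ and $\mathbb Ez'z'^{\mathsf T}=I$ in dimension at most $p$. Symmetrization and contraction bound the expected supremum by $1+2\sqrt{p/n}$. The second claim follows by applying the first to differences of points in the same cell. ∎

**Lemma 2.** *Under Assumption 2, for $\theta_1,\dots,\theta_J\in{\rm conv}(\mathcal C\cup-\mathcal C)$,*
$$
d\big((\theta_j^{\mathsf T}x)_{j\le J},(\theta_j^{\mathsf T}g)_{j\le J}\big)\le C_J\,\delta_{\rm conv}^{1/(2J+2)}.
$$

*Proof.* For $\tau\neq0$, the vector $\sum_j\tau_j\theta_j/\|\tau\|_1$ lies in the hull. So the characteristic functions differ at $\tau$ by at most $2(1+\|\tau\|_1)\delta_{\rm conv}$. After convolution with $\mathcal N(0,\sigma^2I)$, $\sigma\le1$, the densities differ by at most $C\delta_{\rm conv}\sigma^{-J-1}$. Both laws then give mass at most $C\sigma$ to the complement of the ball of radius $1/\sigma$. Hence $d\le C\sigma+C\delta_{\rm conv}\sigma^{-2J-1}$. Optimize over $\sigma$. ∎

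### 3.2 Proof of Theorem 1

For (b), suppose that $\delta_{\rm pt}\not\to0$. By tightness, along a subsequence there are $\Theta_n\in\mathcal T$ such that $\Theta_n^{\mathsf T}x$ and $\Theta_n^{\mathsf T}g$ have different limit laws. Take a bounded continuous $\ell\ge0$ that distinguishes them, and let $r=0$ at $\Theta_n$ and $r=\infty$ elsewhere. By the law of large numbers this problem is not universal.

If $\mathcal T=\mathcal C^k$ with $k\ge2$, then $\delta_{\rm pair}\le\delta_{\rm pt}$. So only (a) remains.

#### Stable measures

Fix $J$ and a finite set $\mathcal V\subseteq\mathcal C^J$, whose elements we view as $p\times J$ matrices $v=(v_1,\dots,v_J)$. Put $u=u(v)=\Sigma^{1/2}v$, with columns $u_j$. Let $h_j(v)$ be $v_j^{\mathsf T}(x-\mu)$ clipped at $\pm\log(2+1/\delta')$, where $\delta'=\delta_{\rm pair}+1/n$.

Polynomials of clipped variables are bounded and Lipschitz, with constants polylogarithmic in $1/\delta'$. Hence, for fixed polynomials $f,f'$ and uniformly in $v,v',j,l$,
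$$
\mathbb E\,f(h_j(v))f'(h_l(v'))=\mathbb E\,f(\langle u_j(v),\xi\rangle)f'(\langle u_l(v'),\xi\rangle)+o(1).\tag{1}
$$
In particular, every moment of $h$ is bounded uniformly in $n$ and $v$.

Regard each monomial $h(v)^\alpha$, $\alpha\in\mathbb N^J$, as an element of $L^2(\mathbb P_x)$. Choose weights $c_\alpha>0$, independent of $n$, so that the Hilbert-space valued map
$$
\Phi(v)=\big(u,\ u^{\mathsf T}u,\ v^{\mathsf T}\mu,\ (c_\alpha h(v)^\alpha)_\alpha\big)
$$
satisfies $\|\Phi\|\le C$.

A *decomposition* of a probability measure $\pi$ on $\mathcal V$ is a random probability measure $\pi'$, independent of $x$, with $\mathbb E\pi'=\pi$. Its *information* is $I={\rm Ent}\,\pi-\mathbb E\,{\rm Ent}\,\pi'$. We call $\pi$ *$L$-stable* if every decomposition satisfies
$$
\mathbb E\|\pi'\Phi-\pi\Phi\|^2\le LI/n.
$$

**Lemma 3.** *(i) Every $\pi$ has a decomposition into finitely many $L$-stable measures with $I\le Cn/L$. It can be chosen measurably in $\pi$.*

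*(ii) If $\pi$ is $L$-stable, then ${\rm Var}_\pi\langle e,\Phi\rangle\le L/n$ for every unit vector $e$.*

*Proof.* (i) Let $F(\pi)=\|\pi\Phi\|^2+(L/n){\rm Ent}\,\pi$. By Carathéodory's theorem and compactness, $\mathbb EF(\pi')$ attains its maximum over decompositions at one with at most $|\mathcal V|+1$ values. The measurable maximum theorem gives a Borel choice. No value can be improved by decomposing it further, and this is exactly $L$-stability. The inequality $\mathbb EF(\pi')\ge F(\pi)$ gives $LI/n\le\sup\|\Phi\|^2$.

(ii) Put $f=\langle e,\Phi-\pi\Phi\rangle$ and take $\pi'=(1\pm\tau f)\pi$, with a fair sign and small $\tau$. Then $I\le\tau^2\pi f^2$, while $\|\pi'\Phi-\pi\Phi\|^2\ge\tau^2(\pi f^2)^2$. ∎

For a measure $\pi$, put
$$
m=\pi u,\qquad V=\pi[(u-m)^{\mathsf T}(u-m)],\qquad a=\pi h .
$$
Let $\kappa_{j_1\dots j_d}$ be the joint cumulants of $h$ under $\pi$, with $x$ held fixed. Thus $a$ and $\kappa$ depend on $x$, while $m$ and $V$ do not.

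If $\pi$ is $L$-stable, Lemma 3(ii) has the following consequences.

- The quantities $u^{\mathsf T}u$ and $v^{\mathsf T}\mu$ concentrate under $\pi$.
- The covariance $S$ of $u\in\mathbb R^{pJ}$ satisfies $|S|^2\le\|S\|_{\rm op}{\rm Tr}\,S=o(1)$.
- Therefore $\langle u_j(v),u_l(v')\rangle$ concentrates at $\langle m_j,m_l\rangle$ under $\pi\otimes\pi$.

The key step is the following result, proved in Section 3.3.

**Proposition 1.** *Let Assumptions 1 and 2 hold and let $\delta_{\rm pair}\to0$. For fixed $L$ and $\tau\in\mathbb R^J$, uniformly over $L$-stable $\pi$,*
$$
\mathbb E\big|\pi e^{i\langle\tau,h\rangle}-e^{i\langle\tau,a\rangle-\tau^{\mathsf T}V\tau/2}\big|\to0.
$$

#### Step 1: reductions

We replace $\ell$ by $\ell\wedge A$ one sample at a time. Write $n$ times the current objective as $H+\ell_i$, where $\ell_i$ is the term of sample $i$. Put $Y=\inf(H+\ell_i)-\inf H$. Then
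$$\inf(H+\ell_i\wedge A)-\inf H=Y\wedge A.$$
Bound $Y$ by evaluating $\ell_i$ at a near-minimizer of $H$, which is independent of sample $i$. Summing over $i$, the truncation changes $R^\star(X)$ in $L^1$ by at most $\sup_{i,\Theta}\mathbb E(\ell(\Theta^{\mathsf T}x,\varepsilon_i)-A)_+$. This tends to zero as $A\to\infty$, uniformly in $n$. The same holds for $G$.

Next approximate $\ell\wedge A$, uniformly on $\{|v|,|\varepsilon|\le B\}$, by a Lipschitz function with values in $[0,A]$. By Lemma 1, the largest fraction of samples outside this set, over all $\Theta$, has expectation at most $C/B+\sup_i\mathbb P(|\varepsilon_i|>B)$.

After rescaling, we may therefore assume that $\ell$ is Lipschitz with values in $[0,1]$. By Lemma 1 and a volumetric covering, we may also assume that $\log|\mathcal T|\le Cn$. We condition on the noise and write $\ell_i=\ell(\cdot,\varepsilon_i)$; all estimates below are uniform in the noise. By bounded differences, it suffices to compare expectations.

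#### Step 2: interpolation with an optimized center

Fix $\beta,\lambda>0$ and write $U=\Sigma^{1/2}\Theta$. For $M$ in a centered ball of radius $C$ containing all these $U$, define
$$
F_i(M)=-\frac1\beta\,\mathbb E\log\sum_{\Theta\in\mathcal T}\exp\Big\{-\beta\Big(\sum_{j\le i}\ell_j(\Theta^{\mathsf T}x_j)+\sum_{j>i}\ell_j(\Theta^{\mathsf T}g_j)+nr(\Theta)+\lambda n|U-M|^2\Big)\Big\}.
$$
The numbers $n^{-1}\min F_n$ and $n^{-1}\min F_0$ are within $C(\lambda+1/\beta)$ of $\mathbb ER^\star(X)$ and $\mathbb ER^\star(G)$. It is therefore enough to show that
$$
F_i(M)-F_{i-1}(M)\to0\tag{2}
$$
for every sequence $i=i(n)$, whenever $M$ minimizes $F_i$ or $F_{i-1}$.

Let $\omega$ denote the samples other than the $i$-th. Let $f(\omega,M)$ be the free energy with the $i$-th term deleted, and put $F^-(M)=\mathbb Ef(\omega,M)$. Since $0\le\ell\le1$, we have $F^-(M)\le\min F^-+1$. If $\langle\cdot\rangle$ is the corresponding Gibbs average, the difference in (2) equals
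$$
-\beta^{-1}\mathbb E\big[\log\langle e^{-\beta\ell_i(\Theta^{\mathsf T}x)}\rangle-\log\langle e^{-\beta\ell_i(\Theta^{\mathsf T}g)}\rangle\big].
$$
Approximate the logarithm by a polynomial on $[e^{-\beta},1]$. Let $v=(\Theta^1,\dots,\Theta^b)$ consist of a fixed number $b$ of replicas, and let $\pi$ be its law on $\mathcal V=\mathcal T^b$, averaged over $\omega$. By tightness, (2) follows once we show, for each $b$ and $\tau\in\mathbb R^{kb}$, that
$$
\mathbb E\,\pi e^{i\langle\tau,v^{\mathsf T}x\rangle}-\mathbb E\,\pi e^{i\langle\tau,v^{\mathsf T}g\rangle}\to0.\tag{3}
$$

#### Step 3: the replicas have a common center

Decompose $\pi$ into $L$-stable measures $\pi_W$, with information $I\le Cn/L$. Draw the index $W$ given $v$, conditionally independently of $\omega$, so that $\pi_W$ is the law of $v$ given $W$. Fix a replica $c$ and put $m^c=\pi_WU^c$. By data processing, the mutual informations $I(\omega;W)$ and $I(\Theta^c;W\mid\omega)$ are at most $I$.

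Use the law of $\Theta^c$ given $(\omega,W)$ as a trial measure in the Gibbs variational principle for $f(\omega,m^c)$. Since $\mathbb E|U^c-M|^2=\mathbb E|U^c-m^c|^2+\mathbb E|m^c-M|^2$, we obtain
$$
\mathbb Ef(\omega,m^c)\le F^-(M)-\lambda n\,\mathbb E|m^c-M|^2+I/\beta.
$$
For each fixed $M'$, bounded differences give $\mathbb Ee^{y(F^-(M')-f(\omega,M'))}\le e^{ny^2/8}$ for all $y$. The Donsker–Varadhan inequality then yields
$$\mathbb Ef(\omega,m^c)\ge\mathbb EF^-(m^c)-\sqrt{nI/2}\ge F^-(M)-1-\sqrt{nI/2}.$$
Combining the two bounds, for $L\ge1$,
$$
\mathbb E|m^c-M|^2\le C(\beta,\lambda)\,(L^{-1/2}+n^{-1}).\tag{4}
$$

#### Step 4: conclusion

Fix a value of $W$. Split $a$, $m$ and $\tau$ into $b$ blocks, one for each replica. Proposition 1 and the concentration of $u^{\mathsf T}u$ give
$$
\begin{aligned}
\mathbb E\,\pi_We^{i\langle\tau,h\rangle}&=e^{-\tau^{\mathsf T}V\tau/2}\,\mathbb Ee^{i\langle\tau,a\rangle}+o(1),\\
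\mathbb E\,\pi_We^{i\langle\tau,u^{\mathsf T}\xi\rangle}&=e^{-\tau^{\mathsf T}V\tau/2}\,e^{-|m\tau|^2/2}+o(1).
\end{aligned}\tag{5}
$$
Put $\bar\tau=\sum_c\tau^c$ and apply (5) at $(\bar\tau,0,\dots,0)$. There the left sides agree up to $o(1)$, because $\delta_{\rm pt}\to0$. Since $V$ is bounded,
$$\mathbb Ee^{i\langle\bar\tau,a^1\rangle}=e^{-|m^1\bar\tau|^2/2}+o(1).$$
By (1), $\mathbb E|a^c-a^1|^2=|m^c-m^1|^2+o(1)$. So at $\tau$ itself the left sides of (5) differ by at most $C(\tau)\sum_c|m^c-m^1|+o(1)$.

The clipping is inactive with probability $1-o(1)$, and $v^{\mathsf T}\mu$ concentrates under $\pi_W$. Hence the same bound holds with $v^{\mathsf T}x$ and $v^{\mathsf T}g$ in place of $h$ and $u^{\mathsf T}\xi$. Average over $W$, use (4), and let $n\to\infty$ and then $L\to\infty$. This proves (3) and the theorem. ∎

### 3.3 Proof of Proposition 1

Call a functional $\mathcal R(\pi,x)$ *negligible* if, for every $L$, $\mathbb E|\mathcal R|\to0$ uniformly over $L$-stable $\pi$. We will show that $\kappa_{jl}-V_{jl}$ and all cumulants of order at least three are negligible.

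Fix $L$, an $L$-stable measure $\pi_0$, and $s\in(0,1)$. Constants may depend on $L$ and on the polynomials involved, but not on $s$. The symbol $o(1)$ refers to $n\to\infty$ at fixed $s$, uniformly in $\pi_0$. Unless indicated otherwise, $m,V,a,\kappa$ refer to $\pi_0$.

Polynomials in the moments of $h$, under any measure independent of $x$, are bounded in every $L^q$. So for such quantities $o(1)$ in $L^1$ implies $o(1)$ in every $L^q$.

#### Step 1: localization

Let $(B_t)$ be a Brownian motion in $\mathbb R^{pJ}$, independent of $x$, and solve
$$
d\pi_t(v)=\pi_t(v)\,\big\langle(S_t+n^{-2}I)^{-1/2}(u(v)-\pi_tu),\,dB_t\big\rangle,\qquad S_t={\rm Cov}_{\pi_t}(u).
$$
This equation has smooth coefficients on a finite-dimensional simplex. Each $\pi_tf$ is a martingale, and the covariation of $\pi_tf$ and $\pi_tf'$ has density
$$
b_t(f,f')=\big\langle{\rm Cov}_t(f,u),(S_t+n^{-2}I)^{-1}{\rm Cov}_t(f',u)\big\rangle .
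$$
By Cauchy–Schwarz, $0\le b_t(f,f)\le{\rm Var}_tf$. The Burkholder–Davis–Gundy inequality therefore gives
$$
\|\pi_tf-\pi_0f\|_{L^q}\le C_q\sqrt t\tag{6}
$$
when $f$ is a polynomial in $h$ or a bounded Hilbert-valued function. We write $\Delta f=\pi_sf-\pi_0f$.

By Itô's formula, ${\rm Ent}\,\pi_t$ has drift $-\frac12{\rm Tr}\,S_t(S_t+n^{-2}I)^{-1}\ge-pJ/2$. Decompose $\pi_s$ further into $(1/s)$-stable measures $\pi''$, using Lemma 3. Since $p\le Kn$, the measure $\pi''$ is a decomposition of $\pi_0$ with information at most $Csn$. Stability of $\pi_0$ gives
$$
\mathbb E\|\pi''\Phi-\pi_0\Phi\|^2\le Cs.\tag{7}
$$

#### Step 2: covariation with $h_j$

By (1), $\mathbb E|\Delta h|^2=\mathbb E|\Delta u|^2+o(1)$ and $\sum_j\mathbb E\,{\rm Var}_th_j=\mathbb E\,{\rm Tr}\,S_t+o(1)$. Moreover,
$$
\mathbb E|\Delta u|^2=\int_0^s\mathbb E\,{\rm Tr}\,S_t^2(S_t+n^{-2}I)^{-1}dt\ge\int_0^s\mathbb E\,{\rm Tr}\,S_t\,dt-\frac{pJ}{n^2}.
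$$
It follows that $\int_0^s\mathbb E[{\rm Var}_th_j-b_t(h_j,h_j)]\,dt=o(1)$.

The form ${\rm Cov}_t-b_t$ is positive semidefinite. By Cauchy–Schwarz we may thus replace $b_t(f,h_j)$ by ${\rm Cov}_t(f,h_j)$ in time integrals, at cost $o(1)$. Together with (6), this shows that for every polynomial $f$ in $h$,
$$
\mathbb E[\Delta f\,\Delta h_j\mid x]=s\,{\rm Cov}_0(f,h_j)+O(s^{3/2})+o(1)\quad\text{in every }L^q.\tag{8}
$$

#### Step 3: negligible identities can be differentiated

Let $\mathcal R(\pi)=P(\pi f_1,\dots,\pi f_d)-c(\pi)$. Here $P$ is a polynomial, the $f_i$ are polynomials in $h$, and $c$ is zero or an entry of $V$. Define
$$
D_j\mathcal R=\sum_i\partial_iP(\pi f)\,{\rm Cov}_\pi(f_i,h_j).
$$
*We claim that if $\mathcal R$ is negligible, then so is $D_j\mathcal R$.*

Both $\mathcal R(\pi_0)$ and $\mathcal R(\pi'')$ are $o(1)$. By Taylor's formula,
$$
\sum_i\partial_iP(\pi_0f)(\pi''f_i-\pi_0f_i)=c(\pi'')-c(\pi_0)+Y+o(1).\tag{9}
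$$
Here $|Y|$ is at most $|\pi''f-\pi_0f|^{4/3}$ times a variable bounded in every $L^q$. By (7) and Hölder's inequality, $\|Y\|_{L^{4/3}}\le Cs^{2/3}$.

The difference $c(\pi'')-c(\pi_0)$ is a bounded linear functional of $\pi''\Phi-\pi_0\Phi$, plus $O(|\pi''u-m|^2)$. By Lemma 3(ii) and (7), its $L^1$ norm is at most $Cs+o(1)$. It is also bounded, so its $L^{4/3}$ norm is at most $Cs^{2/3}+o(1)$.

Multiply (9) by $\Delta h_j$, whose $L^4$ norm is $O(\sqrt s)$, and take the expectation given $x$. Since $\pi''$ averages to $\pi_s$, identity (8) gives
$$s\,\mathbb E|D_j\mathcal R(\pi_0)|\le Cs^{7/6}+o(1).$$
Letting $n\to\infty$ and then $s\to0$ proves the claim.

On polynomials in the moments, $D_j$ is the derivative at $y=0$ under tilting $\pi$ by $e^{yh_j}$. Therefore $D_j\kappa_{j_1\dots j_d}=\kappa_{j_1\dots j_dj}$. It remains only to show that $\kappa_{jl}-V_{jl}$ is negligible.

#### Step 4: increments of squares

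Put $Y_j=\Delta[(u_j-m_j)^{\otimes2}]$. The covariance of $u$ has Frobenius norm $o(1)$ under both $\pi_0$ and $\pi''$. So Jensen's inequality and (7) give
$$\mathbb E|Y_j|\le\mathbb E|\pi''u_j-m_j|^2+o(1)\le Cs+o(1).$$
By (6), $\mathbb E|Y_j|^4\le Cs^2$. Interpolating, $\mathbb E|Y_j|^2\le Cs^{4/3}+o(1)$.

By (1), Wick's formula and the concentration of $|u_j|^2$,
$$
\mathbb E[\Delta(h_j^2)\Delta(h_l^2)]=2\,\mathbb E\langle\Delta(u_j^{\otimes2}),\Delta(u_l^{\otimes2})\rangle+o(1).
$$
Now expand $\Delta(u_j^{\otimes2})=m_j\otimes\Delta u_j+\Delta u_j\otimes m_j+Y_j$. By Lemma 3(ii), $\langle m_j,\Delta u_l\rangle=o(1)$ in $L^2$. By (1), $\mathbb E\kappa_{jl}=V_{jl}+o(1)$, so (1) and (8) give $\mathbb E\langle\Delta u_j,\Delta u_l\rangle=sV_{jl}+O(s^{3/2})+o(1)$. Thus, with $q_{jl}=\langle m_j,m_l\rangle$,
$$
\mathbb E[\Delta(h_j^2)\Delta(h_l^2)]=4s\,q_{jl}V_{jl}+O(s^{7/6})+o(1).\tag{10}
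$$

#### Step 5: variances

Put $Z=a_j\kappa_{jjj}+a_j^2\kappa_{jj}$. We have ${\rm Cov}_0(h_j^2,h_j)=\kappa_{jjj}+2a_j\kappa_{jj}$, so (8) and (10) give
$$
\mathbb E\big(\Delta(h_j^2)-2a_j\Delta h_j\big)^2=4s\,(q_{jj}V_{jj}-\mathbb EZ)+O(s^{7/6})+o(1).
$$
On the other hand, $\kappa_{jj}^2-Z=(\pi_0h_j^2)^2-(\pi_0h_j^3)(\pi_0h_j)$. Each product involves only two points of $\mathcal V$, so (1) computes its mean:
$$
\begin{aligned}
\mathbb E\kappa_{jj}^2-\mathbb EZ&=(q_{jj}+V_{jj})^2+2q_{jj}^2-3(q_{jj}+V_{jj})q_{jj}+o(1)\\
&=V_{jj}^2-q_{jj}V_{jj}+o(1).
\end{aligned}
$$
Eliminating $\mathbb EZ$ and using $\mathbb E\kappa_{jj}=V_{jj}+o(1)$, we find
$$
\mathbb E\big(\Delta(h_j^2)-2a_j\Delta h_j\big)^2+4s\,\mathbb E(\kappa_{jj}-V_{jj})^2\le Cs^{7/6}+o(1).\tag{11}
$$
Hence $\kappa_{jj}-V_{jj}$ is negligible. By Step 3, so are $\kappa_{jjl}$ and $\kappa_{jjll}$, for all $j,l$.

#### Step 6: covariances

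By (6), (8) and (11), the left side of (10) equals $4s\,\mathbb E[a_ja_l\kappa_{jl}]+O(s^{13/12})+o(1)$. Since $s$ is arbitrary,
$$\mathbb E[a_ja_l\kappa_{jl}]=q_{jl}V_{jl}+o(1).$$
Now consider the identity
$$
{\rm Cov}_0(h_j^2,h_l^2)=\kappa_{jjll}+2a_j\kappa_{jll}+2a_l\kappa_{jjl}+4a_ja_l\kappa_{jl}+2\kappa_{jl}^2 .
$$
By (1), the left side has mean $2(q_{jl}+V_{jl})^2-2q_{jl}^2+o(1)$. The first three terms on the right are negligible. Therefore $\mathbb E\kappa_{jl}^2=V_{jl}^2+o(1)$, and $\kappa_{jl}-V_{jl}$ is negligible.

By Step 3, all higher cumulants are negligible too. So every moment of $h-a$ under $\pi_0$ differs from that of $\mathcal N(0,V)$ by $o(1)$ in $L^1$. Expand $e^{i\langle\tau,h-a\rangle}$ to order $2d-1$. The remainder has mean at most $(\tau^{\mathsf T}V\tau/2)^d/d!+o(1)$. Letting $d\to\infty$ completes the proof. ∎

### 3.4 Proof of Theorem 2(a)

Constants now depend only on $k$ and $K$. Condition on the noise and subtract constants so that $\ell_i(0)=0$. Set
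$$
t=\sqrt{c_0\log(1/\delta)},\qquad\eta=\delta^{1/(300k)},\qquad D=\lceil\log_4t\rceil,
$$
where $c_0\in(0,1]$ is chosen at the end. By Lemma 1 the error is always bounded, so we may assume that $\delta$ is small and $t\ge2$.

**Discretization.** Use the seminorm $\||\Theta^{\mathsf T}x|\|_{\psi_2}+\||\Theta^{\mathsf T}g|\|_{\psi_2}$. Volumetric covering gives nested partitions $\mathcal Q_0=\{\mathcal T\},\mathcal Q_1,\dots,\mathcal Q_D$. The cells of $\mathcal Q_d$ have diameter at most $C4^{-d}$, and each has at most $e^{Cn}$ children. By Lemma 1, at cost $C/t$ we may assume that the cells of $\mathcal Q_D$ are singletons.

Resampling $x_i$ raises the minimum by at most $(|\hat\Theta^{\mathsf T}x_i|+|\hat\Theta^{\mathsf T}x_i'|)/n$, where $\hat\Theta$ is the original minimizer. Subgaussianity gives $\mathbb E\max_\Theta\sum_i|\Theta^{\mathsf T}x_i|^2\le C(n+\log|\mathcal T|)$. So by the Efron–Stein inequality, ${\rm Var}\,R^\star(X)\le CD/n\le C/t^2$, and likewise for $G$. It remains to compare expectations.

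**A hierarchical soft maximum.** Put
$$
N=\lceil\eta^{-32}\rceil,\quad B=\lceil\eta^{-1}\log(t2^D/\eta)\rceil\le\eta^{-2},\quad J=BN,\quad T=J/\eta^2 .
$$
Let $\zeta_j=\eta e^{j\eta/N}$ for $1\le j\le J$. Let $\mathcal P_0=\{\mathcal T\}$. For $j\ge1$ let $\mathcal P_j=\mathcal Q_d$, where $d\in\{1,\dots,D\}$ is the largest index with $t2^d\le\zeta_j$, and $d=0$ if there is none. The diameter bound $\rho_j=C4^{-d}$ for $\mathcal P_j$ satisfies
$$
\rho_j\le\rho_{j-1}\le C\min\{1,t^2/\zeta_j^2\}.\tag{12}
$$

Write $U=\Sigma^{1/2}\Theta$ and let $Z$ be a standard Gaussian $p\times k$ matrix. Given $H:\mathcal T\to\mathbb R$, define
$$
\begin{aligned}
F_J(y,\{\Theta\})&=H(\Theta)+\langle y,U\rangle,\\
F_{j-1}(y,A)&=\frac1{\zeta_j}\log\sum_{A'\in\mathcal P_j,\ A'\subseteq A}\mathbb E\,e^{\zeta_jF_j(y+\sqrt TZ,A')},\qquad A\in\mathcal P_{j-1}.
\end{aligned}
$$
Set $\mathsf M(H)=F_0(0,\mathcal T)$.

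Each $F_j$ is convex and $C$-Lipschitz in $y$. By Jensen's inequality and Gaussian concentration,
$$
0\le F_{j-1}(y,A)-\max_{A'}F_j(y,A')\le\zeta_j^{-1}\log\#\{A'\}+C(\sqrt{Tn}+\zeta_jT).
$$
Sum over $j$ and use $\eta^{-1}\le n^{1/300}$:
$$
0\le\mathsf M(H)-\max H\le\sum_{d=1}^D\frac{Cn}{t2^d}+CJ(\sqrt{Tn}+\zeta_JT)\le\frac{Cn}t.\tag{13}
$$

**Proposition 2.** *Let $H:\mathcal T\to\mathbb R$, and let $\varphi:\mathbb R^k\to\mathbb R$ be 1-Lipschitz with $\varphi(0)=0$. Write $\varphi_z(\Theta)=\varphi(\Theta^{\mathsf T}z)$. Then*
$$
|\mathbb E\,\mathsf M(H+\varphi_x)-\mathbb E\,\mathsf M(H+\varphi_g)|\le e^{Ct^2}\eta,
$$
*where $C$ does not depend on $c_0$.*

Choose $c_0$ so that $e^{Ct^2}\le\eta^{-1/2}$. Apply $\mathsf M$ to $-n$ times the objective, and replace the samples one at a time, conditioning on the others. Proposition 2 and (13) give
$$|\mathbb ER^\star(X)-\mathbb ER^\star(G)|\le C/t+\sqrt\eta\le C'/t.\qquad∎$$

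### 3.5 Proof of Proposition 2

We write $\Lambda$ for any quantity of the form $e^{Ct^2}$. The symbol $\mathbb E$ averages over $z\in\{x,g\}$.

Let $Q$ be the law of the Markov chain $(y_j,A_j)_{j\le J}$ started at $(0,\mathcal T)$, with transition density
$$\exp\{\zeta_j(F_j(y_j,A_j)-F_{j-1}(y_{j-1},A_{j-1}))\}$$
with respect to $\mathcal N(y_{j-1},TI)$ times counting measure on the children of $A_{j-1}$. Let $\Theta$ be the point of $A_J$, and let $Q_j$ be conditional expectation given the first $j$ steps. Define
$$
\mathcal E_J(Y)=Y,\qquad\mathcal E_{j-1}(Y)=\zeta_j^{-1}\log Q_{j-1}e^{\zeta_j\mathcal E_j(Y)}.
$$
Backward induction shows that $\mathsf M(H+\varphi_z)-\mathsf M(H)=\mathcal E_0(\varphi_z)$.

#### Step 1: most levels have small covariance

Let $\lambda_j$ be the operator norm of the covariance of $U$ under $Q_j$. We claim that
$$
\sum_{j\le J}Q\lambda_j\le C.\tag{14}
$$
Put $U_j=Q_jU$ and $\Gamma_j=\nabla^2F_j(y_j,A_j)$. Differentiating the recursion gives $\nabla F_j(y_j,A_j)=U_j$ and
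$$\Gamma_{j-1}=Q_{j-1}\Gamma_j+\zeta_j{\rm Cov}_{j-1}(U_j).$$
Since $\Gamma_J=0$ and $\zeta_j$ increases, $\Gamma_{j-1}\succeq\zeta_j{\rm Cov}_{j-1}(U)$.

The transition laws form an exponential family with natural parameter $y_{j-1}/T$. Differentiating in that parameter gives
$$
{\rm Cov}_{j-1}(U_j,y_j)=T\Gamma_{j-1},\qquad{\rm Cov}_{j-1}(y_j)=TI+T^2\zeta_j\Gamma_{j-1}.
$$
Let $\gamma=\|\Gamma_{j-1}\|_{\rm op}$ and $\sigma_j=Q_{j-1}|U_j-U_{j-1}|^2$. Cauchy–Schwarz along the top eigenvector yields $T^2\gamma^2\le\sigma_j(T+T^2\zeta_j\gamma)$. Hence
$$\lambda_{j-1}\le\gamma/\zeta_j\le2\sigma_j+1/(T\zeta_j^2).$$
Now $\sum_jQ\sigma_j\le C$ by orthogonality of martingale increments, $T\zeta_j^2\ge J$, and $\lambda_J=0$. This proves (14).

We can therefore choose levels $j_b\in((b-1)N,bN]$, for $b\le B$, with $Q\lambda_{j_b}\le C/N$ and $j_B=J$.

#### Step 2: sensitivity of the recursion

Jensen's inequality at each level gives $\mathcal E_j(Y)\ge Q_jY$ and
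$$
\mathcal E_j(Y)-\mathcal E_j(Y')\le Q_j[w_j(Y)(Y-Y')],\qquad w_j(Y)=\exp\sum_{i>j}\zeta_i\big(\mathcal E_i(Y)-\mathcal E_{i-1}(Y)\big).\tag{15}
$$
Note that $Q_jw_j(Y)=1$. Put $\alpha_{j+1}=\zeta_{j+1}$, and $\alpha_i=\zeta_i-\zeta_{i-1}$ for $i>j+1$. Summation by parts gives
$$
\log w_j(Y)=\sum_{i>j}\alpha_i\big(Y-\mathcal E_{i-1}(Y)\big)\le\sum_{i>j}\alpha_i(Y-Q_{i-1}Y).\tag{16}
$$

Let $W_i$ be the average of $|(\Theta-\Theta')^{\mathsf T}z|$ over $\Theta'$ drawn from $Q_i$. For each fixed trajectory of the chain, $\|W_i\|_{\psi_2}\le\rho_i$. By (12),
$$\sum_i\alpha_i\rho_{i-1}\le C\int_0^\infty\min\{1,t^2/\zeta^2\}\,d\zeta\le Ct.$$
So if $Y$ is a 2-Lipschitz function of $\Theta^{\mathsf T}z$, the function being determined by level $j$, then
$$
w_j(Y)\le\bar w_j:=\exp\Big(2\sum_{i>j}\alpha_iW_{i-1}\Big),\qquad\mathbb E\bar w_j^{\,q}\le e^{C_qt^2}.\tag{17}
$$

Now round $\zeta_j$ up to $\zeta_{j_b}$ for $j_{b-1}<j\le j_b$, where $j_0=0$. This multiplies each exponent by at most $c=e^{2\eta}$. The recursion is monotone in the exponents, so by (15) the value $\mathcal E_0(\varphi_z)$ increases by at most
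$$
c^{-1}\mathcal E_0(c\varphi_z)-\mathcal E_0(\varphi_z)\le(1-c^{-1})\,Q[(w_0(c\varphi_z)-1)\varphi_z].
$$
By (17), this has expectation at most $\Lambda\eta$.

From now on we use the rounded exponents. The bounds (12) and (15)–(17) remain valid, and the levels between $j_{b-1}$ and $j_b$ merge into one step. A subscript $b$ will stand for level $j_b$.

#### Step 3: the Gaussian recursion depends on $k$ projections

Put $M_b=Q_b\Theta$, whose columns lie in ${\rm conv}\,\mathcal C$. For $a\in\mathbb R^k$ define
$$
f_b(a,\xi)=\mathcal E_b\big(\varphi(a+(\Theta-M_b)^{\mathsf T}g)\big),\qquad\psi_b(a)=\mathbb Ef_b(a,\xi),\qquad Y_b(z)=\psi_b(M_b^{\mathsf T}z).
$$
The function $\psi_b$ is 1-Lipschitz and determined by level $b$. Also $Y_B(z)=\varphi_z$.

By (15), $|f_b(a,\xi)-\varphi(a)|\le Q_b[(w_b+1)|(\Theta-M_b)^{\mathsf T}g|]$. Split according to whether $|(\Theta-M_b)^{\mathsf T}g|$ exceeds a large constant times $t\rho_b$. Using $Q_bw_b=1$ below this threshold, and (17) with Cauchy–Schwarz above it, we get
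$$
\sup_a|\psi_b(a)-\varphi(a)|\le Ct\rho_b.\tag{18}
$$
Again by (15) and Cauchy–Schwarz,
$$
f_b(a,\xi)-f_b(a,\xi')\le\big(k\lambda_b\,Q_b\bar w_b(\xi)^2\big)^{1/2}|\xi-\xi'|.\tag{19}
$$

Let $\tilde\xi$ be obtained from $\xi$ by resampling its projection on the column space of $U_b$, which has dimension at most $k$. Then $\tilde\xi$ is standard normal and independent of $M_b^{\mathsf T}g$, and $\mathbb E|\xi-\tilde\xi|^2\le2k$.

We have $\mathcal E_b(\varphi_g)=f_b(M_b^{\mathsf T}g,\xi)$. First replace the second argument by $\tilde\xi$, using (19). Then average over $\tilde\xi$, using (19) and the Gaussian Poincaré inequality. Each operation costs at most $\Lambda\sqrt{\lambda_b}$ in $L^1$, so
$$
\mathbb EQ\,|\mathcal E_b(\varphi_g)-Y_b(g)|\le\Lambda N^{-1/2}\le\Lambda\eta^{16}.\tag{20}
$$

#### Step 4: transfer to $x$

For $2\le b\le B$, set
$$
e_b(z)=\exp\{\zeta_b(Y_b(z)-Y_{b-1}(z))\},\qquad S_b(z)=Q_{b-1}e_b(z).
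$$
By (18), $|Y_b-Y_{b-1}|\le Ct\rho_{b-1}+|(M_b-M_{b-1})^{\mathsf T}z|$. Since $\zeta_b\rho_{b-1}\le Ct$, every fixed moment of $e_b$ and $1/e_b$ is at most $\Lambda$. We claim that
$$
\mathbb EQ\,(S_b(z)-1)^2\le\Lambda\eta^8\qquad\text{for }z\in\{x,g\}.\tag{21}
$$

Take first $z=g$. The variable $\bar e_b=\exp\{\zeta_b(\mathcal E_b(\varphi_g)-\mathcal E_{b-1}(\varphi_g))\}$ equals $Q_bw_{b-1}(\varphi_g)$. So its moments are at most $\Lambda$, and $Q_{b-1}\bar e_b=1$. Moreover,
$$|e_b-\bar e_b|\le(e_b+\bar e_b)\min\{1,|\log(e_b/\bar e_b)|\}.$$
Cauchy–Schwarz and (20) give $\mathbb EQ(e_b-\bar e_b)^2\le\Lambda\eta^8$, which proves (21) for $g$.

For $z=x$, write the left side of (21) as the average of $\mathbb E[(e_b-1)(e_b'-1)]$ over two trajectories. They agree up to level $b-1$ and are conditionally independent afterwards. For fixed trajectories, the integrand depends on $z$ only through
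$$(M_{b-1},M_b,M_b')^{\mathsf T}z\in\mathbb R^{3k}.$$
Truncating $e_b$ and $e_b'$ at height $\eta^{-8}$ costs $\Lambda\eta^8$ under either law. The truncated integrand is bounded and Lipschitz with constant $\Lambda\eta^{-16}$. By Lemma 2, the two laws are at distance at most $C\delta^{1/(6k+2)}\le C\eta^{24}$. This proves (21) for $x$.

#### Step 5: telescoping

Let $i$ be one of the original levels. If $i\ge j_b$, then $Y_b-Q_iY_b=0$. If $i<j_b$, then (18) gives $|Y_b-Q_iY_b|\le Ct\rho_b+Q_bW_i$. Since $\zeta_b\rho_b\le Ct$, inequality (16) shows that every fixed moment of $w_0(Y_b)$ is at most $\Lambda$.

Put $Y'=\mathcal E_{b-1}(Y_b)=Y_{b-1}+\zeta_b^{-1}\log S_b$. Then $\mathcal E_0(Y')=\mathcal E_0(Y_b)$ and $w_0(Y')=Q_{b-1}w_0(Y_b)$. By (15),
$$
|\mathcal E_0(Y_b)-\mathcal E_0(Y_{b-1})|\le\eta^{-1}Q\big[(w_0(Y_b)+w_0(Y_{b-1}))\,|\log S_b|\big].
$$
We have $|\log S_b|\le|S_b-1|(1+Q_{b-1}e_b^{-1})$. By Hölder's inequality and (21), the right side has expectation at most $\Lambda\eta^3$. Summing over $b\le B\le\eta^{-2}$ gives
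$$\mathbb E|\mathcal E_0(\varphi_z)-\mathcal E_0(Y_1(z))|\le\Lambda\eta .$$

The first rounded exponent is at most $2\eta$, and $|Y_1(z)|\le Ct+|M_1^{\mathsf T}z|$. Hence
$$0\le\mathcal E_0(Y_1)-QY_1\le2\eta\,Q[Y_1^2e^{|Y_1|}],$$
and the right side has expectation at most $\Lambda\eta$. Finally, truncation at height $1/\eta$ and Lemma 2 give $|\mathbb EQY_1(x)-\mathbb EQY_1(g)|\le\Lambda\eta$. Combining these bounds proves the proposition. ∎

## Appendix A: Lower bounds

Here $k=1$, $r=0$ and $g\sim\mathcal N(0,I_p)$. For $m\le n$, put
$$\theta_0=(mp)^{-1/2}\sum_{i\le m}g_i\sim\mathcal N(0,I_p/p).$$
For $i\le m$, the variable $g_i^{\mathsf T}\theta_0$ has mean $\sqrt{p/m}$ and variance at most 2.

We also use $\mathbb E\|G\|_{\rm op}^2\le C(n+p)$. For a 1-Lipschitz loss, it implies that moving a random parameter $\theta$ to a nearest point of $\mathcal C$ changes the expected empirical risk by at most
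$$
C(1+\sqrt{p/n})\,\big(\mathbb E\,{\rm dist}(\theta,\mathcal C)^2\big)^{1/2}.\tag{22}
$$

### A.1 Details for Example 1

For large $p$, at most $10^{-6}p$ of the $q_j$ exceed 5 in absolute value. So the number of samples with loss below 1 is at most $10^{-6}p$ plus the number of pairs of samples that share a coordinate. The latter has mean at most $n/200$. Hence $\mathbb ER^\star(X)\ge0.99$.

For the Gaussian model take $m=n$. The empirical law of the coordinates of $\sqrt p\,\theta_0$ and that of the $q_j$ both converge to $\mathcal N(0,1)$ in quadratic Wasserstein distance. So $\mathbb E\,{\rm dist}(\theta_0,\mathcal C)^2\to0$. By Chebyshev's inequality, $\mathbb P(g_i^{\mathsf T}\theta_0<6)\le1/8$. Now apply (22). ∎

### A.2 Proof of Theorem 2(b) and Remark 1

Let $1\le m\le n$, and suppose that $t=\sqrt{p/m}/8$ exceeds a large absolute constant. Put $L=\lceil e^{t^2/8}\rceil$.

The empirical measure of $Lp$ independent points in $\mathbb R^p$ has expected discrepancy at most $C/\sqrt L$ over half-spaces, by the Vapnik–Chervonenkis bound [V, Section 8.3]. Also $\mathbb P(|g|^2>2p)\le e^{-p/8}$, and $Lp\,e^{-p/8}$ is small. So there are points $w_1,\dots,w_{Lp}$ with $|w_a|^2\le2p$ whose empirical measure is within $C/\sqrt L$ of $\mathcal N(0,I_p)$ on every half-space. Let $x$ be uniform on these points, and set
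$$
\mathcal S=\{\theta:\max_a|w_a^{\mathsf T}\theta|\le t\},\qquad\mathcal C=\mathcal S\cap\{|\theta|\le1\},\qquad\ell(v)=\min\{t,(2t-|v|)_+\}.
$$

For $\theta\in\mathcal C$ we have $|\theta^{\mathsf T}x|\le t$, so $R^\star(X)=t$. For $y\le t$,
$$\mathbb P(|\theta^{\mathsf T}x|>y)\le2e^{-y^2/2}+C/\sqrt L\le Ce^{-y^2/16}.$$
Thus $\|\theta^{\mathsf T}x\|_{\psi_2}\le C$. Integrating the difference of the distribution functions gives $\delta_{\rm conv}\le Cte^{-t^2/16}$.

By Šidák's inequality [S], a centered Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Therefore
$$\mathbb P(\theta_0\in\mathcal S)\ge(1-2e^{-t^2/4})^{Lp}\ge e^{-Cp/L}.$$
Gaussian concentration then gives $\mathbb E\,{\rm dist}(\theta_0,\mathcal S)^2\le C/L+1/p$. Also
$${\rm dist}(\theta_0/2,\mathcal C)\le\tfrac12{\rm dist}(\theta_0,\mathcal S)+(|\theta_0|/2-1)_+ ,$$
and the last term has second moment at most $C/p$.

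For $i\le m$, Chebyshev's inequality shows that $\ell(g_i^{\mathsf T}\theta_0/2)=0$ with probability at least $1/2$. By (22),
$$
\mathbb ER^\star(X)-\mathbb ER^\star(G)\ge\frac{tm}{2n}-C\big(1+\sqrt{p/n}\big)\big(e^{-t^2/16}+p^{-1/2}\big).\tag{23}
$$

For Theorem 2(b), take $p=n$ and $m=\lfloor n/(2048\log(1/\delta))\rfloor$. If $\delta_0$ is small, then $m\ge1$ and $32\log(1/\delta)\le t^2\le64\log(1/\delta)$. It follows that $\delta_{\rm conv}\le\delta$, and the right side of (23) is at least $1/(128t)-C\sqrt\delta\ge c/\sqrt{\log(1/\delta)}$.

For Remark 1, let $p/n\to\infty$ and take $m=n$, so that $t\to\infty$. Replace $\mathcal C$ by $\mathcal C/t$ and the loss by the fixed function $\min\{1,(2-|v|)_+\}$. This divides both minima by $t$. By (23), their expectations then differ by at least $1/2-o(1)$. ∎
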